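# Quiver Grassmannians for Wild Quivers via Two Stable Modules

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Ringel has shown that each wild acyclic quiver has all projective varieties among its quiver Grassmannians. We give a short, self-contained proof which treats all wild quivers at once.

*2010 Mathematics Subject Classification.* 16G20, 16G60, 14D20.

Throughout, the field $k$ is algebraically closed, the quiver $Q$ is finite and acyclic, and a *module* is a finite-dimensional representation of $Q$ over $k$. We write
$$\langle \mathbf u,\mathbf v\rangle=\sum_i u_iv_i-\sum_{\alpha\colon i\to j}u_iv_j$$
for the Euler form; on the dimension vectors of two modules its value is $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. Put $(\mathbf u,\mathbf v)=\langle \mathbf u,\mathbf v\rangle+\langle \mathbf v,\mathbf u\rangle$ and $q(\mathbf u)=\langle \mathbf u,\mathbf u\rangle$. The quiver is *wild* if some component is neither Dynkin nor Euclidean, or equivalently if $q$ takes a negative value (see [R1]).

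The submodules of a module $M$ which have a given dimension vector $\mathbf d$ form a closed subvariety $\mathbb G_{\mathbf d}(M)$ of a product of Grassmannians, called a *quiver Grassmannian*. As in [R3], varieties are reduced, and they need not be irreducible. By work of Huisgen-Zimmermann [HZ], Hille [H] and Reineke [Re], all projective varieties arise in this way if the quiver is allowed to vary. Kronecker quivers with many arrows are already enough [R2], [H]. In [R3], Ringel proved that the quiver can be prescribed.

**Theorem (Ringel).** *Let $Q$ be a wild acyclic quiver and $V$ a projective variety. There are a module $M$ and a dimension vector $\mathbf d$ such that $\mathbb G_{\mathbf d}(M)$ is isomorphic to $V$.*

From [R3] we take the plan of building $M$ as an extension of a power of a brick $Y$ by a power of a brick $X$, with $\mathbf d=\mathbf{dim}\,X+\mathbf{dim}\,Y$. The difficulty is to exclude unwanted submodules. Ringel does this separately in two cases, using large exceptional modules for a proper subquiver in one, and regular modules for the 2-Kronecker quiver in the other. Our observation is that no unwanted submodules occur if $X$ and $Y$ are stable for the same linear form, and that such a pair is obtained directly from a negative value of $q$. We need no case distinction, no embedding of categories of Kronecker modules, and no structure theory of module categories.

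Let $\theta$ be a linear form on dimension vectors, and write $\theta(Z)=\theta(\mathbf{dim}\,Z)$. Following King [Ki], a module $Z\ne0$ is *stable* if $\theta(Z)=0$ and $\theta(W)>0$ for all submodules $0\neq W\ne Z$. A non-zero map $f$ between stable modules is invertible: the numbers $\theta(\operatorname{Ker}f)$ and $\theta(\operatorname{Im}f)$ are non-negative with sum zero, so both vanish. In particular, a stable module has endomorphism ring $k$. Wildness enters only through the following statement.

**Proposition.** *If $Q$ is wild, there are a dimension vector $\mathbf y$ with $q(\mathbf y)<0$ and a linear form $\theta$ such that, for every $n\ge1$, some stable module has dimension vector $n\mathbf y$.*

This follows from results of Kac [Ka] and Schofield [S], but we will prove it in full. First we derive the Theorem from it.

**The variety.** Let $V$ be a closed subset of $\mathbb P(B)$, the variety of lines in a vector space $B\neq 0$. Choose $r\ge1$ such that $V$ is the zero set of forms of degree $r$. Put
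$$T=B^{\otimes(r-1)},\qquad L=\sum_{b\in V}b^{\otimes r}\ \subseteq\ B^{\otimes r}=T\otimes B .$$
The next lemma is a tensor version of the Veronese argument used in [Re], [H] and [R2].

**Lemma 1.** *Let $b$ be a line in $B$. Then $L\cap(T\otimes b)$ is the line $b^{\otimes r}$ if $b\in V$, and is zero otherwise.*

Proof. The elements of $L$ are fixed by all permutations of the tensor factors. Hence an element of $L\cap(T\otimes b)$ is killed by applying $B\to B/b$ to any one factor, and so it lies in $b^{\otimes r}$. If $b\in V$, then $b^{\otimes r}\subseteq L$. If $b\notin V$, some form of degree $r$ vanishes on $V$ but not on $b$. Write it as $\beta\mapsto\varphi(\beta^{\otimes r})$ with $\varphi$ linear. Then $\varphi$ kills $L$ but not $b^{\otimes r}$. $\square$

**The module.** Let $n=\dim T+1\geq 2$. By the Proposition there are stable modules $X$ and $Y$ with dimension vectors $n\mathbf y$ and $\mathbf y$. They are not isomorphic, so $\operatorname{Hom}(Y,X)=0$ and
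$$\dim\operatorname{Ext}^1(Y,X)=-n\,q(\mathbf y)>\dim T .$$
Recall that $\operatorname{Ext}^1(Y,X)$ is a quotient of $C=\bigoplus_{\alpha\colon i\to j}\operatorname{Hom}_k(Y_i,X_j)$: a tuple $(c_\alpha)$ represents the extension with spaces $X_i\oplus Y_i$ and maps $\left(\begin{smallmatrix}X_\alpha&c_\alpha\\0&Y_\alpha\end{smallmatrix}\right)$. We identify $T$ with a subspace of $C$ which maps injectively to $\operatorname{Ext}^1(Y,X)$. Then each $\ell\in L\subseteq C\otimes B$ has components $\ell_\alpha\colon Y_i\to X_j\otimes B$. Define $M$ by
$$M_i=(X_i\otimes B)\oplus(Y_i\otimes L),$$
$$M_\alpha(\xi\otimes\beta)=X_\alpha(\xi)\otimes\beta,\qquad M_\alpha(\eta\otimes \ell)=\ell_\alpha(\eta)+Y_\alpha(\eta)\otimes\ell .$$

For any subspace $B'\subseteq B$ there is an exact sequence
$$0\to X\otimes(B/B')\to M/(X\otimes B')\to Y\otimes L\to0 .$$
Apply $\operatorname{Hom}(Y,-)$. The first term becomes zero and the third becomes $L$. By construction, the connecting map is
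$$L\subseteq T\otimes B\to T\otimes(B/B')\subseteq\operatorname{Ext}^1(Y,X)\otimes(B/B').$$
Therefore
$$\operatorname{Hom}\bigl(Y,\,M/(X\otimes B')\bigr)\cong L\cap(T\otimes B'). \tag{$*$}$$
Taking $B'=0$ gives $\operatorname{Hom}(Y,M)=0$.

**Proof of the Theorem.** Let $\mathbf d=(n+1)\mathbf y$. For $b\in V$, put
$$U(b)_i=(X_i\otimes b)\oplus(Y_i\otimes b^{\otimes r}).$$
Since $b^{\otimes r}\subseteq T\otimes b$, these spaces form a submodule $U(b)$ of $M$. It has dimension vector $\mathbf d$, and $U(b)/(X\otimes b)\cong Y$.

We claim that *every $U\in\mathbb G_{\mathbf d}(M)$ is of the form $U(b)$ with $b\in V$.* Complete flags in $B$ and $L$ give a filtration of $M$ through $X\otimes B$, whose factors are copies of $X$ below $X\otimes B$ and copies of $Y$ above it. Intersect this filtration with $U$. Each resulting factor is a submodule of $X$ or of $Y$, so $\theta$ is non-negative on it, and these values add up to $\theta(\mathbf d)=0$. By stability, each factor is zero, all of $X$, or all of $Y$.

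The lowest non-zero factor is a submodule of $M$. As $\operatorname{Hom}(Y,M)=0$, it is a copy of $X$ inside $X\otimes B$. As $\operatorname{End}X=k$, it equals $X\otimes b$ for a line $b\subseteq B$. The dimension vectors of the remaining factors add up to $\mathbf y$, and $n\ge2$, so $U/(X\otimes b)\cong Y$. Thus $\operatorname{Hom}(Y,M/(X\otimes b))\neq0$. By $(*)$ and Lemma 1, we have $b\in V$ and this Hom space is one-dimensional. So $M/(X\otimes b)$ has only one submodule isomorphic to $Y$, and $U=U(b)$. This proves the claim.

The surjection $V\to\mathbb G_{\mathbf d}(M)$, $b\mapsto U(b)$, is a morphism, because the spaces $U(b)_i$ are the fibres of the subbundle $(X_i\otimes\mathcal O_V(-1))\oplus(Y_i\otimes\mathcal O_V(-r))$ of $M_i\otimes\mathcal O_V$. To invert it, choose a vertex $i$ with $X_i\ne0$ and a non-zero linear form on $X_i$. This form yields a linear map $p\colon M_i\to X_i\otimes B\to B$ with $p(U(b)_i)=b$. Hence $p$ has rank one on $U_i$ for every $U\in\mathbb G_{\mathbf d}(M)$, and $U\mapsto p(U_i)$ is the inverse morphism. $\square$

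**The stable modules.** It remains to prove the Proposition. Replacing the coordinates of a vector by their absolute values does not increase $q$. Since $Q$ is wild, there is therefore a dimension vector $\mathbf y$ with $q(\mathbf y)<0$. We take one which is minimal in the coordinatewise order, and put
$$\theta(\mathbf u)=\langle\mathbf u,\mathbf y\rangle-\langle\mathbf y,\mathbf u\rangle .$$
This form and the dimension count in Lemma 3 are Schofield's [S]. The identity in Lemma 2 is the familiar one from the study of Kac's fundamental region, see [Ka] and [CB, §6].

**Lemma 2.** *If $n\mathbf y=\mathbf u+\mathbf v$ with non-zero dimension vectors $\mathbf u,\mathbf v$, then $(\mathbf u,\mathbf v)<0$.*

Proof. We may delete the vertices $i$ with $y_i=0$. The remaining quiver is connected, since $\mathbf y$ is minimal and $q$ is additive over components. For each unit vector $\mathbf e_i$, minimality also gives
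$$0\le q(\mathbf y-\mathbf e_i)=q(\mathbf y)+1-(\mathbf y,\mathbf e_i)\le-(\mathbf y,\mathbf e_i).$$
Put $\mathbf x=n\mathbf y$, and write $u_i=t_ix_i$ and $v_i=(1-t_i)x_i$ with $0\le t_i\le1$. From
$$t_i(1-t_j)+t_j(1-t_i)=t_i(1-t_i)+t_j(1-t_j)+(t_i-t_j)^2$$
we obtain
$$(\mathbf u,\mathbf v)=\sum_i t_i(1-t_i)\,x_i\,(\mathbf x,\mathbf e_i)\;-\sum_{\alpha\colon i\to j}(t_i-t_j)^2x_ix_j .$$
The first sum is at most zero. If the $t_i$ are not all equal, the second sum is positive by connectedness, and we are done. If they all equal $t$, then $0<t<1$ and $(\mathbf u,\mathbf v)=2t(1-t)q(\mathbf x)<0$. $\square$

**Lemma 3.** *For any dimension vector $\mathbf x$ there is a module $X$ with $\mathbf{dim}\,X=\mathbf x$ such that $\langle\mathbf{dim}\,W,\mathbf{dim}\,X/W\rangle\ge0$ for all submodules $W$ of $X$.*

Proof. Let $R$ be the vector space of all representations on the spaces $k^{x_i}$, and let $\mathbf x=\mathbf u+\mathbf v$ with dimension vectors $\mathbf u,\mathbf v$. The families of subspaces $W_i\subseteq k^{x_i}$ with $\dim W_i=u_i$ form a variety of dimension $\sum_iu_iv_i$. The representations for which a given family is a submodule form a subspace of $R$ of codimension $\sum_{\alpha\colon i\to j}u_iv_j$. So the pairs $(X,W)$ with $X\in R$ and $W\in\mathbb G_{\mathbf u}(X)$ form a variety of dimension $\dim R+\langle\mathbf u,\mathbf v\rangle$. If $\langle\mathbf u,\mathbf v\rangle<0$, its projection to $R$ lies in a proper closed subset. There are only finitely many $\mathbf u$ and $R$ is irreducible, so some $X$ avoids all these subsets. $\square$

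**Proof of the Proposition.** Take $X$ as in Lemma 3 for $\mathbf x=n\mathbf y$. Clearly $\theta(X)=0$. Let $W$ be a non-zero proper submodule, and put $\mathbf u=\mathbf{dim}\,W$ and $\mathbf v=\mathbf x-\mathbf u$. By Lemmas 2 and 3,
$$n\,\theta(W)=\langle\mathbf u,\mathbf v\rangle-\langle\mathbf v,\mathbf u\rangle=2\langle\mathbf u,\mathbf v\rangle-(\mathbf u,\mathbf v)>0 .$$
Thus $X$ is stable. $\square$

**Remark.** For the 3-Kronecker quiver with arrows $1\to2$, we get $\mathbf y=(1,1)$ and $\theta(\mathbf u)=3(u_2-u_1)$. The two explicit modules in Case 2 of [R3] have dimension vectors $(n,n)$ and $(1,1)$, and both are stable for this form. Our proof may thus be read as an extension of that case to all wild quivers.

Acyclicity played no role. In the presence of loops, one only replaces $q(\mathbf e_i)=1$ by $q(\mathbf e_i)\le1$ in the proof of Lemma 2. The Theorem therefore holds for every finite quiver for which $q$ takes a negative value.

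**References**

[CB] W. Crawley-Boevey: Geometry of representations of algebras. Lecture notes, Oxford (1993).

[H] L. Hille: Moduli of representations, quiver Grassmannians, and Hilbert schemes. arXiv:1505.06008.

[HZ] B. Huisgen-Zimmermann: Classifying representations by way of Grassmannians. Trans. Amer. Math. Soc. 359 (2007), 2687–2719.

[Ka] V. G. Kac: Infinite root systems, representations of graphs and invariant theory. Invent. Math. 56 (1980), 57–92.

[Ki] A. D. King: Moduli of representations of finite-dimensional algebras. Quart. J. Math. Oxford (2) 45 (1994), 515–530.

[Re] M. Reineke: Every projective variety is a quiver Grassmannian. Algebr. Represent. Theory 16 (2013), 1313–1314.

[R1] C. M. Ringel: Tame algebras and integral quadratic forms. Springer Lecture Notes in Math. 1099 (1984).

[R2] C. M. Ringel: The eigenvector variety of a matrix pencil. arXiv:1703.04097.

[R3] C. M. Ringel: Quiver Grassmannians for wild acyclic quivers. Proc. Amer. Math. Soc. 146 (2018), 1873–1877. arXiv:1703.08782.

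[S] A. Schofield: General representations of quivers. Proc. London Math. Soc. (3) 65 (1992), 46–64.
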